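# A Bogomolov inequality for codimension one foliations, and the degree of the Gauss map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a codimension one foliation with nef normal bundle $N$ on a complex projective manifold. We prove that either $\mathcal F$ has a Liouvillian first integral, or the degree of $c_1(N)^2$ is at most four times the degree of the codimension two singular set. The constant 4 is optimal in every dimension. For $N$ ample, equality forces a transverse projective structure. In particular, a plane foliation of degree $d$ with at least $3d^2/4$ centres has a Liouvillian first integral. We also prove that a foliation of degree $d$ on $\mathbb P^n$ has one as soon as its Gauss map has topological degree greater than $n(d/2)^{n-1}$.

## 1. Introduction

Let $\mathcal F$ be a codimension one foliation on a complex projective manifold $X$ of dimension $n\ge2$. It is given by an integrable form $\omega\in H^0(X,\Omega^1_X\otimes N)$ whose zero set has codimension at least two. We call $\mathcal F$ *transversely projective* if there are rational 1-forms $\theta_0,\theta_1,\theta_2$, with $\theta_0$ defining $\mathcal F$, such that
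$$d\theta_0=\theta_1\wedge\theta_0,\qquad d\theta_1=\theta_0\wedge\theta_2,\qquad d\theta_2=\theta_2\wedge\theta_1. \tag{1}$$
We call it *transversely affine* if one can take $\theta_2=0$. This is equivalent to the existence of a Liouvillian first integral [Si].

A central conjecture of the subject says that every such foliation is transversely projective or is a rational pull-back of a foliation on a surface [C+]. It is known in special cases, such as degree at most three on $\mathbb P^n$ [CL2]. Alcántara, Cerveau and Lins Neto [ACL] propose the Gauss map as a tool for understanding foliations of arbitrary degree. We show that a numerical inequality, on the singular set or on the Gauss map, already forces a transverse structure.

### Previous results

- The Gauss map of a degree $d$ foliation on $\mathbb P^3$ has topological degree at most $d^2$. Equality forces a first integral $P/L^{d+1}$ with $L$ linear [ACL, Theorem 1]. A close statement is in Fassarella's thesis, as explained there. The proof treats plane foliations with the maximal number $d^2$ of centres. Problems 6 and 7 of [ACL] ask whether topological degree $d^2-1$ on $\mathbb P^3$, or $d^{n-1}$ on $\mathbb P^n$, forces a rational first integral.
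- The codimension two part of the singular scheme of a degree $d$ foliation on $\mathbb P^n$ has degree at least $d+1$ [R].
- A foliation on $\mathbb P^n$ with a compact Kupka component has a rational first integral [CL1, Ca, Br1]. The idea of attaching a rank two bundle to the singular set and studying its stability comes from this theory; see [CS, Br1].

To my knowledge, the known criteria of this kind require either an extremal numerical value or a special type of singularity. Our main theorems require neither.

### New results

A singular point of a foliation on a surface is a *centre* if near it $\omega=u\,df$, with $f$ holomorphic and $u$ a unit. Morse centres are the basic example.

For a codimension two component $\Sigma$ of $\operatorname{Sing}\mathcal F$, let $\mu_\Sigma$ be the Milnor number of $\mathcal F$ on a general transverse 2-disc. For $H$ ample, put
$$\sigma_H(\mathcal F)=\sum_\Sigma\mu_\Sigma\,(\Sigma\cdot H^{n-2}),$$
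where we **omit** those $\Sigma$ near whose general point $\omega=u\,df$. On a surface, $\sigma$ is the number of singularities that are not centres, counted with multiplicity.

**Theorem A.** *Assume that $N$ is nef.*

1. *If $N^2\cdot H^{n-2}>4\,\sigma_H(\mathcal F)$, then $\mathcal F$ is transversely affine.*
2. *If $N$ is ample and $N^2\cdot H^{n-2}=4\,\sigma_H(\mathcal F)$, then $\mathcal F$ is transversely projective.*
3. *For every $n\geq 2$ there are foliations as in part 2 that are not transversely affine.*

Thus a degree $d$ foliation on $\mathbb P^n$ without a Liouvillian first integral satisfies $\sum\mu_\Sigma\deg\Sigma\ge(d+2)^2/4$.

**Corollary 1.** *A foliation of degree $d$ on $\mathbb P^2$ with at least $3d^2/4$ centres, counted with multiplicity, is transversely affine.*

**Corollary 2.** *Let $N$ be ample. Suppose that the transverse type of each component counted in $\sigma_H$ has invertible linear part, with positive real ratio of eigenvalues. Then $\mathcal F$ is transversely projective. If some ratio differs from 1, then $\mathcal F$ is transversely affine.*

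Now let $X=\mathbb P^n$, and regard $\omega$ as a 1-form on $\mathbb C^{n+1}$ with homogeneous coefficients of degree $d+1$. Let $\delta_k$ be the number of regular points of $\mathcal F$ at which a general $k$-plane is tangent to $\mathcal F$; compare [FP]. In particular, $\delta_{n-1}$ is the topological degree of the Gauss map.

**Theorem B.** *Let $d\ge1$ and $2\le k\le n-1$, and suppose that*
$$\delta_k>(k+1)(d/2)^k .$$
*Then there are an integer $0\le a<d/2$, a homogeneous polynomial $h$ of degree $a+1$, and a polynomial 1-form $\eta$ such that*
$$d(\eta/h)=0,\qquad d\omega=(d+2)\,\frac{\eta}{h}\wedge\omega .$$
*In particular $\mathcal F$ is transversely affine. The hypersurface $\{h=0\}$ is invariant, and*
$$\delta_k\le\sum_{i=0}^k a^i(d-a)^{k-i}. \tag{2}$$

**Corollary 3.** *For $d\geq1$ and $2\le k\le n-1$ we have $\delta_k\le d^k$. If $\delta_k=d^k$, or if $d\ge2$ and $\delta_k>\sum_{i=0}^k(d-1)^i$, then $\mathcal F$ has a first integral $P/L^{d+1}$ with $L$ linear.*

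This answers Problem 7 of [ACL], and Problem 6 for all $d\ge3$. For the Gauss map, the threshold in Theorem B is only $n/2^{n-1}$ times the maximal degree. The theorems prove the conjecture of [C+] in the ranges stated; we make no claim about it outside them.

## 2. Tools

In (T1)–(T3), $S$ is a smooth projective surface and $N$ is nef with $N^2>0$. Slopes are taken with respect to $N$. The *slopes of a sheaf* are its Harder–Narasimhan slopes, repeated according to rank.

**(T1)** A semistable torsion-free sheaf of rank $r$ satisfies $2\operatorname{ch}_2\le c_1^2/r$ (Bogomolov; see [HL, Theorem 7.3.3]). By the Hodge index theorem, a torsion-free sheaf with slopes $\lambda_i$ therefore satisfies $2\operatorname{ch}_2\le\sum\lambda_i^2/N^2$.

**(T2)** An invertible subsheaf $\mathcal O(M)\subset\Omega^1_S$ is not big [Bo]. Hence $M\cdot N>0$ implies $M^2\le0$.

**(T3)** If $N$ is ample, a stable rank two bundle with $c_1^2=4c_2$ has a projectively flat Hermitian metric [Do]. If the curvature of a Hermitian bundle $\mathcal V$ is a negative $(1,1)$-form times the identity, then $H^q(\Omega^p_S\otimes\mathcal V)=0$ for $p+q<2$ (Kodaira–Akizuki–Nakano).

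**(T4)** A semistable torsion-free sheaf on $\mathbb P^n$ stays semistable on a general complete intersection curve of hypersurfaces of the same sufficiently large degree (Flenner; see [HL, Theorem 7.1.1]).

**(T5)** Let $C\subset X$ be the preimage of a line under a finite surjective morphism $X\to\mathbb P^n$. Every germ of meromorphic function along $C$ is rational [HM].

## 3. The inequality on surfaces

In Sections 3 and 4, $X=S$ is a surface with canonical class $K$. We assume that $N$ is nef, $N^2>0$, and
$$\Delta:=N^2-4\sigma\ge0 .$$

### 3.1. A rank two bundle

Let $\hat S\to S$ be the total space of $N^{-1}$ minus its zero section, with Euler field $R=t\,\partial_t$. On $\hat S$ the twisted form $\omega$ becomes an ordinary 1-form $\hat\omega$, locally $t\,\omega_0$. Put $\Theta=d\hat\omega$, so that $i_R\Theta=\hat\omega$. A solution of (1) on $\hat S$ with $\theta_0=\hat\omega$ gives one on $S$, by pulling back along a rational section.

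Let $\mathcal J$ be the rank three bundle on $S$ of $\mathbb C^*$-invariant 1-forms on $\hat S$:
$$0\to\Omega^1_S\to\mathcal J\xrightarrow{\ i_R\ }\mathcal O\to0 .$$
The map $\beta\mapsto i_R(\beta\wedge\Theta)$ gives an exact sequence
$$0\to\mathcal S\to\mathcal J\to I_W(K+N)\to0, \tag{3}$$
where $I_W$ is generated by the coefficients of $\omega_0$ and $d\omega_0$. The kernel $\mathcal S$ is reflexive, hence locally free of rank two.

A form $u\,dt/t+\alpha$ lies in $\mathcal S$ exactly when $u\,d\omega_0=\alpha\wedge\omega_0$. So $i_R$ gives
$$0\to N^{-1}\to\mathcal S\to I_Z\to0,\qquad \mathcal O/I_Z\simeq I_W/I_{\operatorname{Sing}\mathcal F}. \tag{4}$$
The ideal $I_Z$ is the familiar ideal of first order unfoldings; see [MMQ].

Near a centre we always choose the trivialisation in which $\hat\omega=t\,df$. There $I_W=I_{\operatorname{Sing}\mathcal F}$ is the Jacobian ideal of $f$, and $\mathcal S$ has the basis $dt/t,\ df$.

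Let $w$ be the length of $W$ away from the centres. Then (4) gives
$$c_1(\mathcal S)=-N,\qquad c_2(\mathcal S)=\sigma-w .$$
By (T1), if $\mathcal S$ is stable then $\Delta=w=0$.

### 3.2. A connection and its curvature

Suppose that $\mathcal S$ is not stable. Choose a saturated invertible subsheaf $\mathcal L\subset\mathcal S$ of slope at least $-N^2/2$. It is not $N^{-1}$, so $i_R$ identifies it with $\mathcal O(-D)$ for some divisor $D\ge0$. Put
$$E=N-2D,\qquad\text{so that } E\cdot N\ge0 .$$
Write $\mathcal S/\mathcal L=I'(-D-E)$, where $I'$ is an ideal of finite colength $z$, and put $y=z+w$. Computing $c_2(\mathcal S)$ gives
$$E^2=\Delta+4y. \tag{5}$$

Let $h$ be the canonical section of $\mathcal O(D)$. Let $\theta$ be the rational section of $\mathcal L$ with $i_R\theta=1$; its poles are bounded by $D$. Contracting $\theta\wedge\Theta=0$ with $R$ gives
$$d\hat\omega=\theta\wedge\hat\omega .$$
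Since $i_Rd\theta=0$, the form $d\theta$ descends to $S$. Put
$$g=h^2d\theta\in H^0(K+2D)=H^0(K+N-E).$$
If $g=0$, then $\mathcal F$ is transversely affine.

Near a centre, $\theta=dt/t+\varphi\,df$ with $h\varphi$ holomorphic. Then $h^2d\varphi$ is holomorphic, so
$$g=h^2d\varphi\wedge df\in I_W\quad\text{at every centre.} \tag{6}$$

**Proposition 4.** *If $g\ne0$, then $\Delta=0$. If moreover $N$ is ample, then $y=0$ and $E$ is nef.*

Together with §3.1, this proves part 1 of Theorem A for surfaces. The idea is that when $\Delta>0$, a non-zero curvature produces a big subsheaf of $\Omega^1_S$.

*Proof.* If $E\cdot N=0$, then (5) and the Hodge index theorem give $E\equiv0$ and $\Delta=y=0$. So assume $E\cdot N>0$.

**Step 1: a rank three sheaf.** View $g$ as an injection $\mathcal O(E)\to\mathcal O(K+N)$. Let $\mathcal T\subset\mathcal J$ be the preimage of its image under the map in (3). Then $\mathcal T/\mathcal S=I''(E)$ with $I''=(I_W:g)$. By (6), the colength of $I''$ is at most $w$.

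Thus $\mathcal T$ has a filtration with quotients
$$\mathcal O(-D),\qquad I'(-D-E),\qquad I''(E). \tag{7}$$
Hence $c_1(\mathcal T)=-2D$ and, using (5),
$$2\operatorname{ch}_2(\mathcal T)\ \ge\ D^2+(D+E)^2+E^2-2y\ =\ \tfrac12N^2+\tfrac32E^2-2y\ \ge\ \tfrac12N^2. \tag{8}$$

**Step 2: a positive subsheaf of $\Omega^1_S$.** By (7), all slopes $\lambda_i$ of $\mathcal T$ are at least $-(D+E)\cdot N$. Their sum is $-2D\cdot N$. If none were positive, (T1) would give
$$2\operatorname{ch}_2(\mathcal T)\le\frac{((D+E)\cdot N)\,(2D\cdot N)}{N^2}=\frac{(N^2)^2-(E\cdot N)^2}{2N^2}<\tfrac12N^2,$$
contradicting (8).

So the maximal destabilising subsheaf $\mathcal M\subset\mathcal T$ has positive slope. It has no non-zero map to $\mathcal O$, so it lies in $\mathcal T\cap\Omega^1_S$. By (4), the latter sheaf has rank two and first Chern class $-2D$, hence non-positive slope. Therefore $\mathcal M$ has rank one. With $M=c_1(\mathcal M)$, (T2) gives
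$$M\cdot N>0,\qquad M^2\le0. \tag{9}$$
Also $\mathcal M\not\subset\mathcal S$, because $\mathcal S\cap\Omega^1_S=N^{-1}$.

**Step 3: comparing two filtrations.** Let $\mathcal T'$ be the saturation of $\mathcal L\oplus\mathcal M$ in $\mathcal T$. Then $c_1(\mathcal T')=M-D+G_2$ with $G_2\ge0$. The maps $\mathcal T'/\mathcal M\to\mathcal O$ and $\mathcal T'/\mathcal L\to\mathcal O(E)$ are non-zero. Hence, up to linear equivalence,
$$D-G_2\ge0,\qquad M=E-G_1-G_2\quad\text{with } G_1\ge0 .$$
Put
$$t_1=G_1\cdot(D+2E-G_1),\qquad t_2=G_2\cdot(D+M).$$
The filtration $\mathcal M\subset\mathcal T'\subset\mathcal T$ has torsion-free quotients of rank one, so
$$2\operatorname{ch}_2(\mathcal T)\le M^2+(D-G_2)^2+(D+E-G_1)^2=D^2+(D+E)^2+E^2-2(t_1+t_2).$$
Comparison with (8) gives $t_1+t_2\le y$.

For a torsion-free sheaf $\mathcal G$, let $\ell(\mathcal G)$ be the length of $\mathcal G^{**}/\mathcal G$. For an exact sequence $0\to\mathcal G'\to\mathcal G\to\mathcal G''\to0$ of torsion-free sheaves, local cohomology gives $\ell(\mathcal G')\le\ell(\mathcal G)\le\ell(\mathcal G')+\ell(\mathcal G'')$. So by (7),
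$$y':=\ell(\mathcal T'/\mathcal L)\le\ell(\mathcal T/\mathcal L)\le y .$$
Computing $2\operatorname{ch}_2(\mathcal T')$ from $\mathcal L$ and from $\mathcal M$ gives
$$D^2+(M+G_2)^2-2y'\le M^2+(D-G_2)^2,$$
that is, $t_2\le y'\le y$. Consequently
$$\tfrac43t_1+4t_2=\tfrac43(t_1+t_2)+\tfrac83t_2\le4y. \tag{10}$$

**Step 4: conclusion.** Put $B=G_1+3G_2$. Substituting $D=(N-E)/2$ and expanding gives the identity
$$M^2=E^2-\left(\tfrac43t_1+4t_2\right)+\tfrac13\left(2B\cdot N-B^2\right). \tag{11}$$
Since $N-B=M+2(D-G_2)$, we have $0\le B\cdot N<N^2$. By the Hodge index theorem, $B^2\le(B\cdot N)^2/N^2\le B\cdot N$. Now (5), (9), (10) and (11) give
$$0\ \ge\ M^2\ \ge\ \Delta+\tfrac13B\cdot N .$$
Hence $\Delta=0$ and $B\cdot N=0$.

If $N$ is ample, then $B=0$ and $M=E$. So $E$ is not big, and $E^2=4y=0$. If $E\cdot C<0$ for some curve $C$, then $E-\varepsilon C$ would have positive square and positive degree for small $\varepsilon>0$. This would make $E$ big. Therefore $E$ is nef. ∎

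## 4. The equality case on surfaces

Now let $N$ be ample and $\Delta=0$. We show that $\mathcal F$ is transversely projective.

### 4.1. The case where $\mathcal S$ is not stable

We may assume $g\ne0$. By Proposition 4, $E$ is nef and $z=w=0$. So $\mathcal S$ is an extension of $\mathcal O(-D-E)$ by $\mathcal O(-D)$, and by (6) we have $g\in H^0(I_W(K+N-E))$.

The classes $D+E=(N+E)/2$ and $D+2E$ are ample, so $H^1(\mathcal S(-E))=0$. By (3), $g$ lifts to a section $\beta\in H^0(\mathcal J(-E))$.

We have $i_R\beta=0$. Otherwise $E\sim0$, and $\beta$ would give a holomorphic connection on the ample bundle $N$. Thus $\theta_2=\beta/h^2$ is a rational section of $\Omega^1_S\otimes N^{-1}$. As a 1-form on $\hat S$, it satisfies
$$d\theta=\hat\omega\wedge\theta_2 .$$

Put $\kappa=d\theta_2-\theta_2\wedge\theta$. Since $\theta_2$ has weight $-1$, we have $i_R\kappa=0$. So $\kappa$ is a rational section of $\mathcal O(K-N)$, with poles bounded by $3D$. Near a centre,
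$$\theta_2=t^{-1}(\psi\,df-d\varphi),\qquad \kappa=t^{-1}(d\psi+\varphi\,d\varphi)\wedge df,$$
with $h\varphi$ and $h^2\psi$ holomorphic. Hence
$$h^3\kappa\in H^0(I_W(K+N-A)),\qquad A=2N-3D=\tfrac12(N+3E).$$

The classes $A$, $A+D=N+E$ and $A+D+E$ are ample. So $H^0(\mathcal J(-A))=H^1(\mathcal S(-A))=0$, and (3) gives $\kappa=0$. Thus $(\hat\omega,\theta,\theta_2)$ satisfies (1).

### 4.2. The case where $\mathcal S$ is stable

Here $w=0$. Let $\mathcal E$ be the bundle of trace-free endomorphisms of $\mathcal S$. By (T3), $\mathcal E$ is unitary flat. After a conformal change of metric, the curvature of $\mathcal S$ is a negative form times the identity. Therefore
$$H^1(\mathcal S\otimes\mathcal E)=H^1(\mathcal S\otimes\mathcal S\otimes\mathcal E)=H^0(\mathcal J\otimes\mathcal S\otimes\mathcal E)=H^0(\mathcal E\otimes N^{-1})=0. \tag{12}$$

Pull $\mathcal S$ back to $\hat S$. Near any point of $\hat S$ we can write $\Theta=dp\wedge dq$, with $dp,dq$ a basis of $\mathcal S$. Where $\Theta\neq0$ this is Darboux's theorem. The remaining points lie over centres, and there we take $(p,q)=(t,f)$.

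Call a holomorphic connection on this bundle *adapted* if it is $\mathbb C^*$-invariant and its matrix in such a basis is $A_1dp+A_2dq$, with $A_1,A_2$ trace-free. The condition does not depend on the basis. Indeed, a transition matrix has determinant 1 and is constant along the kernel of $\Theta$.

Adapted connections exist locally over $S$. Near a centre, declare $dt$ and $df$ flat. Elsewhere, take the connection making $dp,dq$ flat at the points of a local section of $\hat S\to S$, and transport it by $\mathbb C^*$. Two adapted connections differ by a section of $\mathcal S\otimes\mathcal E$. By (12), there is a global adapted connection $\nabla$.

Its curvature is $dA_1\wedge dp+dA_2\wedge dq+[A_1,A_2]\,\Theta$. Contraction with the vector field dual to $\Theta$ gives, up to sign, the globally defined tensor
$$(dA_1\wedge\Theta)\otimes dp+(dA_2\wedge\Theta)\otimes dq\ \in\ H^0\big(I_W(K+N)\otimes\mathcal S\otimes\mathcal E\big).$$
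This group is zero by (3) and (12). So the curvature is $\Theta$ times a section of $\mathcal E\otimes N^{-1}$, and it vanishes by (12).

The operator $\nabla_R$ acts $\mathcal O_S$-linearly on invariant sections. By stability it is a scalar. Hence $\nabla$ induces a flat connection on the $\mathbb P^1$-bundle $\mathbb P(\mathcal S)\to S$.

If $i_v\Theta=0$, then $\nabla_v$ is the Lie derivative along $v$, and it kills $\hat\omega$. So the rational section of $\mathbb P(\mathcal S)$ given by $N^{-1}\subset\mathcal S$ is flat along $\mathcal F$. It is not flat in all directions. If it were, $N^{-1}$ would be a subbundle, and (4) would give $0=\sigma=N^2/4$.

Thus $\mathcal F$ is the pull-back of a Riccati foliation by a rational section. It is therefore transversely projective.

## 5. Proof of Theorem A and of Corollaries 1 and 2

**Parts 1 and 2 for $n\ge3$.** Let $S$ be the intersection of $n-2$ general members of $|mH|$, with $m$ large. The form $\omega|_S$ has isolated zeros. Those at regular points of $\mathcal F$, or on omitted components, are centres. The others are points of $S\cap\Sigma$, with Milnor number $\mu_\Sigma$. So
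$$\sigma(\mathcal F|_S)\le m^{n-2}\sigma_H(\mathcal F),\qquad (N|_S)^2=m^{n-2}N^2\cdot H^{n-2}.$$
By Sections 3 and 4, $\mathcal F|_S$ is transversely affine in case 1 and transversely projective in case 2.

The structure extends to $X$ by a standard argument. Let $C\subset S$ be cut out by one more general member of $|mH|$. It avoids $\operatorname{Sing}(\mathcal F|_S)$. Near each point of $C$, the foliations $\mathcal F$ and $\mathcal F|_S$ therefore have the same local leaf space.

A transverse affine or projective structure is locally a meromorphic affine or projective connection on this leaf space [Sc, C+]. So the structure extends uniquely to a neighbourhood of $C$ in $X$.

Fix a rational form $\theta_0$ defining $\mathcal F$. In the affine case, the structure determines a unique meromorphic $\theta_1$ near $C$. In the projective case, also fix a rational $\theta_1$ with $d\theta_0=\theta_1\wedge\theta_0$; the structure then determines a unique meromorphic $\theta_2$ near $C$. By (T5) these forms are rational, so (1) holds on $X$.

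**Part 3.** Let $C$ be a curve of genus at least two. Let $\mathcal V$ be a flat rank two bundle on $C$ whose monodromy is dense in $SU(2)$. On $X=C\times\mathbb P^{n-1}$, take a sufficiently ample line bundle $L$ and a general section $s$ of $\mathcal V\otimes L$. In flat frames write $s=(s_1,s_2)$, and put
$$\omega=s_1\,ds_2-s_2\,ds_1\in H^0(\Omega^1_X\otimes L^2).$$
The zero locus of $s$ is smooth of class $L^2$, and its transverse type is radial. Outside this locus $\omega$ has only isolated zeros, and it has the local first integral $s_1/s_2$. Hence $N=2L$ and $\sigma_H=L^2\cdot H^{n-2}$, so equality holds.

There is no invariant hypersurface. One dominating $C$ would give a finite orbit of the monodromy on $\mathbb P^1$. On an invariant fibre $s_1$ and $s_2$ would be proportional, which does not happen for general $s$.

The singular divisor of a transverse affine structure is invariant. So such a structure would here define a holomorphic connection on the ample bundle $N$, which is impossible. ∎

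**Proof of Corollary 1.** The foliation has $d^2+d+1$ singularities counted with multiplicity, so $\sigma\le(d+2)^2/4=N^2/4$. If the inequality is strict, apply part 1 of Theorem A.

Suppose that equality holds. The case of §4.2 cannot occur, since on $\mathbb P^2$ the flat bundle $\mathcal E$ would be trivial, contradicting stability. In §4.1, the assumption $g\neq0$ produces a non-zero section of $\Omega^1_{\mathbb P^2}(-E)$ with $E$ nef, which is also impossible. So $g=0$. ∎

**Proof of Corollary 2.** Centres have Baum–Bott index zero. Let $\lambda_\Sigma$ be the eigenvalue ratios of the remaining components. The Baum–Bott formula [Br2], applied on a general surface section, gives
$$N^2\cdot H^{n-2}=\sum_\Sigma(\lambda_\Sigma+\lambda_\Sigma^{-1}+2)\,(\Sigma\cdot H^{n-2})\ge4\sigma_H .$$
The inequality is strict if some $\lambda_\Sigma\neq1$. ∎

## 6. The Gauss map

Write $V=\mathbb C^{n+1}$, and let $R$ now be the Euler field of $V$. A 1-form with homogeneous coefficients of degree $j$ is a section of $V^*\otimes\mathcal O_{\mathbb P^n}(j)$. Let $\mathbf h_k$ denote the complete homogeneous symmetric polynomial of degree $k$.

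### 6.1. Polar degrees of subsheaves

Let $\mathcal A\subset V^*\otimes\mathcal O$ be saturated of rank $r$, and put $c(\mathcal A)=-\deg\mathcal A$. The slopes $\mu=(\mu_1,\dots,\mu_r)$ of $\mathcal A^*$ are non-negative, with sum $c(\mathcal A)$. Throughout, $U\subset\mathbb P^n$ is an open set, with complement of codimension at least two, on which the sheaves considered are subbundles.

Let $Y_{\mathcal A}\subset\mathbb P^n\times\check{\mathbb P}^n$ be the closure of $\{(x,[\beta]):x\in U,\ \beta\in\mathcal A_x\}$. Writing $H$ and $\xi$ for the two hyperplane classes, put
$$s_k(\mathcal A)=H^{n-k}\,\xi^{k+r-1}\cdot Y_{\mathcal A}.$$
Take a general $k$-plane $\Pi$ and a general subspace $\Lambda\subset V^*$ of codimension $k+r-1$. Then $s_k(\mathcal A)$ is the number of $x\in\Pi\cap U$ with $\mathcal A_x\cap\Lambda\ne0$. In particular $s_1(\mathcal A)=c(\mathcal A)$.

**Lemma 5.** *Let $2\le k\le n$. In (b) and (c), let $\mathcal B\subset\mathcal A$ be saturated of rank $r-1\geq1$.*

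- *(a) $s_k(\mathcal A)\le\mathbf h_k(\mu)$.*
- *(b) $s_k(\mathcal B)\le\mathbf h_k(\mu)+e\,\mathbf h_{k-1}(\mu)$ for every integer $e\ge\max\{1,\ c(\mathcal B)-c(\mathcal A)\}$.*
- *(c) $s_k(\mathcal B)\le c(\mathcal B)\,s_{k-1}(\mathcal A)$.*

*Proof.* For (a) and (b) we count sections, in the manner of the Le Potier–Simpson estimate [HL, §3.3]. In (a) take $e=1$.

Let $\rho=\nu e$ with $\nu$ a large integer. Let $X_1\subset\dots\subset X_n=\mathbb P^n$ be cut out by successive general hypersurfaces of degree $\rho$. Then $X_1\subset U$. By (T4), the Harder–Narasimhan filtration of $\mathcal A^*$ restricts to that of $\mathcal A^*|_{X_1}$. Put
$$f_j(m,l)=\dim H^0\big(X_j\cap U,\ (\operatorname{Sym}^m\mathcal A^*)(l)\big).$$

*Upper bound.* On a curve, symmetric powers and tensor products of semistable bundles are semistable. A semistable bundle of slope $\lambda$ has $h^0\le\text{rank}\cdot(\lambda+1)_+$. Hence
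$$f_1(m,l)\le\deg X_1\sum_{I\in\mathbb Z_{\geq0}^r,\ |I|=m}(I\cdot\mu+l+1)_+ .$$
For $j\geq2$, restriction to $X_{j-1}$ gives
$$f_j(m,l)\le f_j(m,l-\rho)+f_{j-1}(m,l), \tag{13}$$
and $f_j(m,l)=0$ for $l\ll0$. By induction, $f_j(m,l)\le\deg X_j\sum_I(I\cdot\mu+l+j\rho)_+^j/j!$. Comparing this sum with an integral over the simplex gives, for fixed $l$ and $m\to\infty$,
$$f_j(m,l)\le\deg X_j\,\big(\mathbf h_j(\mu)+o(1)\big)\frac{m^{j+r-1}}{(j+r-1)!}. \tag{14}$$

*Lower bound.* Let $\mathcal C$ be $\mathcal A$ or $\mathcal B$, of rank $r'$. We may assume $s_k(\mathcal C)>0$. The part $Y'$ of $Y_{\mathcal C}$ over $X_k$ is irreducible of dimension $k+r'-1$. It is generically finite over its image in $\check{\mathbb P}^n$.

Let $\phi(m,l)$ be the dimension of the space of restrictions to $Y'$ of forms of bidegree $(l,m)$. For some $l_0$, the forms of degree $l_0$ in $x$, divided by a fixed one, span the function field of $Y'$ over that of its image. So for $l\ge l_0$,
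$$\phi(m,l)\ge\deg X_k\,\big(s_k(\mathcal C)+o(1)\big)\frac{m^{k+r'-1}}{(k+r'-1)!}. \tag{15}$$
For $\mathcal C=\mathcal A$ we have $\phi\le f_k$, which proves (a).

Now let $\mathcal C=\mathcal B$. On $U$, the kernel of $\operatorname{Sym}^m\mathcal A^*\to\operatorname{Sym}^m\mathcal B^*$ is $(\operatorname{Sym}^{m-1}\mathcal A^*)(c(\mathcal A)-c(\mathcal B))$. Therefore
$$\phi(m,l)\le f_k(m,l)-f_k(m-1,l-e).$$
Telescoping and then using (13), we obtain
$$\sum_{i=0}^{\nu-1}\phi(m-i,\ l_0+\rho-ie)\le f_k(m,l_0)-f_k(m-\nu,l_0)+f_{k-1}(m,l_0+\rho).$$
Sum over $m=\nu,2\nu,\dots,M$, and compare the coefficients of $M^{k+r-1}$ using (14) and (15). Since $\deg X_{k-1}=\nu e\deg X_k$, this gives (b).

For (c), we may again assume $s_k(\mathcal B)>0$. Take a general $k$-plane $\Pi$ and a general $\Lambda$ of codimension $k+r-2$. The $s_k(\mathcal B)$ points of $\Pi\cap U$ with $\mathcal B_x\cap\Lambda\ne0$ lie on the curve where $\mathcal A_x\cap\Lambda\ne0$. This curve has degree $s_{k-1}(\mathcal A)$. The points are cut out in $\Pi\cap U$ by the components of $\det\mathcal B\to\bigwedge^{r-1}(V^*/\Lambda)\otimes\mathcal O$, which are forms of degree $c(\mathcal B)$. Bézout's theorem gives (c). ∎

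Write $\preceq$ for coefficientwise inequality of power series in $t$.

**Lemma 6.** *Let $\alpha>0$, $0\le\beta\le\alpha$ and $0\le\mu_i\le\alpha$. Suppose that $c=\sum\mu_i\le\alpha+\beta\le\gamma$. Then*
$$\frac{1+(\gamma-c)t}{\prod(1-\mu_it)}\ \preceq\ \frac{1+(\gamma-\alpha-\beta)t}{(1-\alpha t)(1-\beta t)} .$$

*Proof.* For $x,y\ge0$ we have $1+(x+y)t\preceq(1+xt)/(1-yt)$. So, by adjoining further $\mu_i\le\alpha$, we may assume $c=\alpha+\beta$. For $m\geq0$, the expression
$$\mathbf h_k(m+u,m-u)=\sum_j\binom{k+1}{2j+1}m^{k-2j}u^{2j} \tag{16}$$
is non-decreasing in $|u|$. Hence moving two of the $\mu_i$ apart, keeping their sum fixed, does not decrease any coefficient. Finitely many such moves lead to $(\alpha,\beta,0,\dots,0)$. ∎

### 6.2. Proof of Theorem B

The form $\Theta=d\omega$ satisfies $\Theta\wedge\Theta=0$ and $i_R\Theta=(d+2)\omega$. Its coefficients have degree $d$ and no common factor. So
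$$\mathcal A_2=\{\beta\in V^*\otimes\mathcal O:\ \beta\wedge\Theta=0\}$$
has rank two, and $c(\mathcal A_2)=d$.

**Step 1: $\delta_k\le s_k(\mathcal A_2)$.** At a regular point $x$, the covectors of $\mathcal A_{2,x}$ that vanish on $x$ are the multiples of $\omega_x$. Let $\Pi$ be a general $k$-plane, and let $\Pi^\perp\subset\check{\mathbb P}^n$ be the space of hyperplanes containing it. Over the regular locus, $Y_{\mathcal A_2}\cap(\Pi\times\Pi^\perp)$ then consists exactly of the $\delta_k$ tangencies. These isolated intersection points persist when the two linear spaces are moved independently into general position. This proves the claim.

By Lemma 5(a) and the hypothesis on $\delta_k$, the sheaf $\mathcal A_2$ is unstable. Its maximal destabilising subsheaf is $\mathcal O(-a)$ with $0\le a<d/2$. It is generated by a 1-form $\eta$ whose coefficients have degree $a$ and no common factor. With $b=d-a$, Lemma 5(a) gives $\delta_k\le\mathbf h_k(a,b)$, which is (2).

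We claim that $\eta\wedge d\eta=0$. Suppose not, so that $a\ge1$. Near a general point write $\Theta=dp\wedge dq$ and $\eta=A\,dp+B\,dq$. Then
$$\eta\wedge d\eta=(B\,dA-A\,dB)\wedge dp\wedge dq .$$
This decomposable form defines a saturated sheaf $\mathcal A_3\supset\mathcal A_2$ of rank three, with $c(\mathcal A_3)\le2a-1$. Put
$$\varepsilon=1-2a/d,\qquad u=s_k(\mathcal A_2)/(d/2)^k .$$
We show that $u\le k+1$, which contradicts Step 1 and the hypothesis.

**Step 2: the case $(1-\varepsilon)^k\le\frac12$.** We first prove
$$s_{k-1}(\mathcal A_3)\le k\,a^{k-1}. \tag{17}$$
For $k=2$ this says $c(\mathcal A_3)\le2a$. So let $k\geq3$.

If $d\eta\wedge d\eta=0$, then $\mathcal A_3$ is generically spanned by $\eta$ and the forms $i_vd\eta$, $v\in V$. All of these have degree at most $a$, so the slopes of $\mathcal A_3^*$ are at most $a$. Lemma 5(a) and Lemma 6, with $\alpha=\beta=a$ and $\gamma=2a$, give (17).

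If $d\eta\wedge d\eta\ne0$, the forms $i_vd\eta$ generically span a saturated rank four sheaf $\mathcal A_4\supset\mathcal A_3$, locally $\langle dp,dq,dA,dB\rangle$. The slopes of $\mathcal A_4^*$ are at most $a$. Since $d\eta\wedge d\eta$ defines $\mathcal A_4$, we have $c(\mathcal A_4)\le2a-2$. Lemma 5(b) with $e=2a-c(\mathcal A_4)$, followed by the same case of Lemma 6, gives (17).

Now Lemma 5(c) gives $s_k(\mathcal A_2)\le d\,k\,a^{k-1}$. Hence
$$u\le2k(1-\varepsilon)^{k-1}\le k\,2^{1/k}\le k+1 .$$

**Step 3: the case $(1-\varepsilon)^k>\frac12$.** Here $\varepsilon<1/3$ and $k\varepsilon<\log2$.

The sheaf $\mathcal A_3$ has a filtration with rank one quotients of degrees $-a$, $-b$ and $d-c(\mathcal A_3)>0$. So the slopes of $\mathcal A_3^*$ are at most $b$. Apply Lemma 5(b) to $\mathcal A_2\subset\mathcal A_3$ with $e=d-c(\mathcal A_3)$. Then apply Lemma 6 with $\alpha=b$, $\beta=2a-b>0$ and $\gamma=d$. We get $u\le w_k$, where
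$$\sum_jw_jt^j=\frac{1+2\varepsilon t}{(1-(1+\varepsilon)t)\,(1-(1-3\varepsilon)t)} .$$
Thus $w_1=2$ and
$$w_j=(1+\varepsilon)w_{j-1}+(1-\varepsilon)(1-3\varepsilon)^{j-1}.$$
By convexity, $\exp(-2x)\le1-x$ on $[0,\log2]$. So for $2\le j\le k$, the last term is at most $\exp(-2j\varepsilon)\le1-j\varepsilon$. Induction gives
$$w_j\le(1+\varepsilon)j+1-j\varepsilon=j+1 .$$
Hence $u\le k+1$ in this case too, and the claim is proved.

**Step 4: the affine structure.** Put $h=i_R\eta$. Contracting $\eta\wedge\Theta=0$ with $R$ gives
$$h\,d\omega=(d+2)\,\eta\wedge\omega .$$
If $h=0$, then $\eta$ would be a polynomial multiple of $\omega$, which is impossible since $a<d+1$. Contracting $\eta\wedge d\eta=0$ with $R$ gives $h\,d\eta=dh\wedge\eta$. This says that $d(\eta/h)=0$.

Let $f$ be an irreducible factor of $h$. Since $\eta/h$ is closed, $df\wedge\eta\equiv0$ modulo $f$. Also $\eta\wedge\omega\equiv0$ and $\eta\not\equiv0$ modulo $f$. So $df\wedge\omega\equiv0$ modulo $f$, and $\{h=0\}$ is invariant. ∎

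**Proof of Corollary 3.** Both $(k+1)(d/2)^k$ and $\mathbf h_k(a,d-a)$ are at most $d^k$, so $\delta_k\le d^k$. By (16), $\mathbf h_k(a,d-a)$ is strictly decreasing for $0\le a\le d/2$. So under either hypothesis Theorem B applies, and (2) forces $a=0$. Then $h=L$ is linear, $\eta=dL$, and $\omega/L^{d+2}$ is closed. On the affine space $\{L\ne0\}$ it is the differential of a polynomial of degree $d+1$. ∎

### 6.3. Sharpness of Theorem B

Let $P,Q$ be general forms of degrees $a+1$ and $b+1$, with $a+b=d$. Consider the foliation with first integral $P^{b+1}/Q^{a+1}$. Its tangencies with a general $k$-plane are the zeros of the restriction of $dP\wedge dQ$. By Porteous' formula there are $\mathbf h_k(a,b)$ of them. So (2) is sharp for every $a$.

For $a=b$ we get a pencil with $\delta_k=(k+1)(d/2)^k$ and no invariant hypersurface of degree at most $d/2$. So for even $d$ the threshold in Theorem B cannot be lowered.

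I do not know the optimal threshold on $\mathbb P^n$ for the weaker conclusion that $\mathcal F$ is transversely affine. However, the base $d/2$ is optimal for that conclusion too. Let $P$ be a general polynomial of degree $c\geq2$ on $\mathbb C^n$. The form $dP-(P^2+x_1)\,dx_1$ defines a foliation of degree $d=2c$, and Bézout's theorem gives
$$\delta_k=d\,(d/2-1)^{k-1}.$$
This foliation is a dominant pull-back of the Airy Riccati equation $y'=y^2+x$, which has no Liouvillian first integral. Transverse affine structures descend under dominant rational maps [C+], so the foliation is not transversely affine.
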